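\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{List Size and Dispersion of the Poisson Displacement Channel at Arbitrary Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The points of a Poisson process are displaced independently, and an observer who sees the two unlabeled patterns must decide which point moved where. This paper studies how many hypotheses the observer has to keep. Woo (2026) proved that the number is exponential in the volume, with the correspondence entropy rate as exponent, when the displacements are bounded and the intensity is below a percolation threshold. He asked whether this remains true above the threshold and for Gaussian displacements. We answer both questions affirmatively, in every dimension, at every intensity, and for every displacement density with a finite second moment. We also show that the variance of the information density is of the exact order of the volume. The entropy rate is convex in the intensity, and wherever it is differentiable, the information density obeys a central limit theorem. This gives the second-order term of the optimal list size. Differentiability holds at every intensity in dimensions one and two, and outside an at most countable set in higher dimensions. Finally, we prove the low-intensity expansion of the minimum fraction of misassigned points that Woo predicted for Gaussian displacements, with an explicit remainder.
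\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} measurement systems observe the same population twice and receive no labels. A radar records two scans of a group of targets, and a microscope records two frames of diffusing particles \cite{Chertkov}. A molecular receiver sees the arrival times of identical molecules but not their order of emission \cite{RoseMian}. Recovering the correspondence between the two observations is known as \emph{data association}.

When the displacements are comparable to the spacing between points, a large system cannot be associated without error. Trackers therefore keep a list of candidate correspondences \cite{Reid}. The length of this list is a basic measure of the difficulty of the task. Two regimes can be distinguished.

In the \emph{subcritical regime}, the displacements are bounded and the points are sparse. The graph of feasible moves then breaks into small components, which can be associated separately.

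In the \emph{connected regime}, the feasible moves form a giant component. This happens for bounded displacements above a percolation threshold, and for Gaussian displacements at every intensity. The posterior is then normalized by the permanent of one large matrix, and reassignments along long cycles couple distant points.

\subsection{Background and Problem Statement}

Entropy and information rates of displaced Poisson processes were studied by Baccelli and Woo \cite{BaccelliWoo}. The recovery of a planted matching has been analyzed for independent edge weights \cite{MMX,DWXY} and for point clouds \cite{KNW}. Fan, Wee, and Yang \cite{FWY} studied the posterior marginals for point clouds on the line. For matchings in which vertices may stay unmatched, Lam and Sen \cite{LamSen} obtained a central limit theorem for the free energy from decay of correlations. Their argument does not cover perfect matchings.

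The closest work is that of Woo \cite{Woo}. He proved that the conditional entropy of the correspondence grows linearly with the volume, for compactly supported and for Gaussian displacement densities. In the subcritical regime he obtained a local formula for the rate, concentration of the information density, and a list-size theorem. For compactly supported densities he also determined the minimum error rate at low intensity. The following questions are posed in \cite[Open Problems 1 and 2(a)]{Woo}.
\begin{itemize}
\item Do concentration, the list-size theorem, and a Palm formula for the rate extend beyond the percolation threshold?
\item Do the list-size theorem and the expansion of the error rate hold for Gaussian displacements?
\end{itemize}
In this paper we settle these questions. We then go one step further and determine the fluctuations of the information density.

\subsection{Contributions and Organization}

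Our results are the following.
\begin{enumerate}
\item \textit{List Size at Every Intensity:} For every displacement density with a finite second moment, the variance of the information density is of the order of the volume. The list-size theorem follows. The rate is given by an integral of Palm expectations over the intensity.

\item \textit{Dispersion:} The rate is convex in the intensity. At every point of differentiability, the information density is asymptotically Gaussian, with a strictly positive variance per unit volume.

\item \textit{Absence of Corners on the Line and in the Plane:} In dimensions one and two, the rate is continuously differentiable. The Gaussian approximation then holds at every intensity, including the percolation threshold.

\item \textit{Error Rate at Low Intensity:} For every density whose square root is integrable, we bound the minimum error rate from both sides. The bounds agree to first order in the intensity.
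\end{enumerate}

The proofs combine several known ideas. Differentiating the entropy in the intensity is a form of the area theorem of coding theory \cite{AKtB,MMU}. Gaussian limits from the cost of adding one point go back to the work on stabilization in geometric probability \cite{PY}. The argument in the plane follows the comparison of bulk fluctuations with boundary effects due to Aizenman and Wehr \cite{AW}. What links them here is that the cost of adding one pair is minus the logarithm of a Bayesian posterior probability. Its moments, and its dependence on distant points, can thus be controlled without any estimate on correlations.

Section~\ref{sec:model} describes the model. Sections~\ref{sec:first}, \ref{sec:second}, and \ref{sec:error} treat the list size, the dispersion, and the error rate, respectively. Section~\ref{sec:conclusions} states what remains open. All proofs are given in the appendices.

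\section{Channel Model}\label{sec:model}

Fix a dimension $d\geq 1$, an intensity $\lambda>0$, and a probability density $k$ on $\R^d$. Let $Z$ have density $k$. For $L\geq 1$, we identify the cube $\Lambda_L=[0,L)^d$ with the torus $\T_L=\R^d/L\mathbb{Z}^d$ and write $V=L^d$. We make three assumptions.
\begin{enumerate}
\item[A1.] \textit{Poisson Input and Independent Displacements:} $\Psi$ is a Poisson process on $\Lambda_L\times\R^d$ with intensity measure $\lambda\nu$, where $\nu(\mathrm{d}x\dd z)=k(z)\dd x\dd z$. A point $(x,z)$ of $\Psi$ produces the \emph{parent} $x$ and the \emph{child} $x+z \bmod L$.
\item[A2.] \textit{Finite Second Moment:} $\E|Z|^2<\infty$. The density need not be bounded, continuous, or symmetric.
\item[A3.] \textit{Unlabeled Observation:} The observer knows $k$ and sees $G=(X,Y)$, where $X$ is the set of parents and $Y$ is the set of children.
\end{enumerate}
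Logarithms are natural, $\omega_d$ is the volume of the unit ball, and $Q$ is the Gaussian tail function. The letter $C$ denotes a finite constant that may change from line to line. It depends only on $d$, on $k$, and on an upper bound for $\lambda$.

\subsection{Posterior and Information Density}

Let $N$ be the number of points and let $M\colon X\to Y$ be the true correspondence. The parent--child pairs form a Poisson process with intensity $\lambda\kappa(x,y)$, where
\begin{equation}
\kappa(x,y)=k_L(y-x),\qquad k_L(u)=\sum_{j\in\mathbb{Z}^d}k(u+Lj).
\end{equation}
By Bayes' rule, the posterior probability of a bijection $\sigma\colon X\to Y$ is
\begin{equation}\label{eq:posterior}
q(\sigma\mid G)=\frac{\prod_{x\in X}\kappa(x,\sigma(x))}{\per\,[\kappa(x,y)]_{x\in X,\,y\in Y}}.
\end{equation}
The \emph{information density} and the \emph{correspondence entropy} are
\begin{equation}\label{eq:density}
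\imath_L=-\log q(M\mid G),\qquad H_L(\lambda)=\E[\imath_L]=H(M\mid G).
\end{equation}
The information density of the empty configuration is zero.

We also use a \emph{cube model} of side $R$. It keeps only the points $(x,z)$ for which both $x$ and $x+z$ lie in $\Lambda_R$, with no reduction modulo $R$. Equation~\eqref{eq:posterior} then holds with $\kappa(x,y)=k(y-x)$. We denote the corresponding quantities by $\imath^{\square}_R$ and $H^{\square}_R(\lambda)$.

\subsection{List Sizes and Error Rate}

Let $0<\epsilon<1$. Following \cite{Woo}, we let $\ell_\epsilon(G)$ be the size of the smallest set of bijections whose posterior probability is at least $1-\epsilon$. This list adapts its length to the data.

A tracker with fixed memory must choose the length in advance. We let $\ell^\star_\epsilon$ be the smallest integer $\ell$ for which there is a list, depending on $G$ and of size at most $\ell$, that contains $M$ with probability at least $1-\epsilon$.

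An \emph{estimator} assigns a child to every parent on the basis of $G$, possibly using independent randomness. Its \emph{error rate} is the expected number of misassigned parents divided by $\E[N]=\lambda V$. We write $P_{\mathrm e}(\lambda,L)$ for the infimum of the error rate over all estimators.

\section{List Size at Every Intensity}\label{sec:first}

\subsection{Main Result}

Our first theorem requires no condition on the intensity.

\begin{theorem}[Concentration and List Size]\label{thm:first}
Under A1--A3, the following statements hold for every $d\geq1$ and $\lambda>0$.
\begin{enumerate}
\item The limit $a(\lambda)=\lim_{L\to\infty}H_L(\lambda)/V$ exists and is positive. It is a convex function of $\lambda$, and
\begin{equation}\label{eq:rate}
|H_L(\lambda)-a(\lambda)V|\leq CL^{d-1}.
\end{equation}
\item The variance of the information density satisfies
\begin{equation}\label{eq:variance}
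\Var(\imath_L)\leq CV,\qquad \liminf_{L\to\infty}\frac{\Var(\imath_L)}{V}\geq\frac{a(\lambda)^2}{\lambda}.
\end{equation}
\item Let $0<\epsilon<1$ and $\eta=\frac12\min\{\epsilon,1-\epsilon\}$. For every $t>0$,
\begin{equation}\label{eq:list}
\Pr\left\{|\log\ell_\epsilon(G)-H_L(\lambda)|>t\sqrt V+\log\frac1\eta\right\}\leq\frac{C}{\eta t^2}.
\end{equation}
\end{enumerate}
In particular, $\imath_L/V$ and $V^{-1}\log\ell_\epsilon(G)$ converge to $a(\lambda)$ in probability.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:first}.
\end{IEEEproof}

The existence and positivity of $a(\lambda)$ are due to Woo for compactly supported and Gaussian densities \cite[Theorem A]{Woo}. We derive them again because the later proofs need the surface-order estimate behind \eqref{eq:rate}.

Note that the exponent does not depend on $\epsilon$. Even a tracker that is content with posterior probability $0.01$ needs $e^{a(\lambda)V+o(V)}$ hypotheses. Note also that, by \eqref{eq:variance}, the variance is linear in the volume on both sides of the percolation threshold.

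\subsection{A Palm Formula without Components}

The formula for $a(\lambda)$ in \cite{Woo} is a Palm expectation over the components of the graph of feasible moves. It has no direct meaning once a component is infinite. The following formula takes its place.

Consider the cube model of side $R$ at intensity $s$, and add one pair $(x,y)$ to the configuration. Let $p_{R,s}(x,y)$ be the posterior probability that $x$ is matched to $y$ in the enlarged configuration. Define
\begin{equation}\label{eq:phi}
\phi_R(s)=\frac1{R^d}\int_{\Lambda_R}\int_{\Lambda_R}\E[-\log p_{R,s}(x,y)]\,k(y-x)\dd y\dd x.
\end{equation}

\begin{corollary}[Area Formula]\label{cor:area}
For every $s>0$, the sequence $\phi_{2^j}(s)$, $j=1,2,\ldots$ is nondecreasing and has a finite limit $\phi(s)$. For every $\lambda>0$,
\begin{equation}
a(\lambda)=\int_0^\lambda\phi(s)\dd s.
\end{equation}
\end{corollary}
\begin{IEEEproof}
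See Appendix~\ref{app:first}.
\end{IEEEproof}

Intuitively, the correspondence can be disclosed one pair at a time in random order. The pairs not yet disclosed form a system of the same kind at a lower intensity. The total uncertainty is the sum of the uncertainties met along the way.

\section{Dispersion}\label{sec:second}

We next identify the term of order $\sqrt V$.

\begin{theorem}[Gaussian Approximation]\label{thm:clt}
Assume A1--A3, and let $a$ be differentiable at $\lambda>0$. Then the limit
\begin{equation}
v(\lambda)=\lim_{L\to\infty}\frac{\Var(\imath_L)}{V}
\end{equation}
exists and satisfies $0<\lambda\,a'(\lambda)^2\leq v(\lambda)<\infty$. Moreover, $(\imath_L-H_L(\lambda))/\sqrt V$ converges in distribution to $\mathcal N(0,v(\lambda))$. For every $0<\epsilon<1$,
\begin{equation}\label{eq:second}
\log\ell^\star_\epsilon=H_L(\lambda)+\sqrt{v(\lambda)V}\,Q^{-1}(\epsilon)+o(\sqrt V).
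\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:clt}.
\end{IEEEproof}

Equation~\eqref{eq:second} has the form of the second-order expansion in lossless source coding \cite{Strassen,KV}. Here the source is a random bijection and the side information is the pair of patterns.

A convex function has at most countably many corners, so Theorem~\ref{thm:clt} applies to all but countably many intensities. A corner would be a first-order phase transition of the association problem. In the dimensions of timing channels and of planar tracking, there are none.

\begin{theorem}[No Corners for $d\leq2$]\label{thm:smooth}
Assume A1--A3 and $d\in\{1,2\}$. Then $a$ is continuously differentiable on $(0,\infty)$. Hence the conclusions of Theorem~\ref{thm:clt} hold for every $\lambda>0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:smooth}.
\end{IEEEproof}

The restriction on $d$ comes from a comparison of two scales. In a cube of side $R$, a change of order $R^{-d/2}$ in the intensity cannot be detected reliably. Across a corner, such a change would produce an excess entropy of order $R^{d/2}$. Only the boundary could supply this excess, and it contributes at most $CR^{d-1}$ nats.

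It is also asked in \cite{Woo} whether $a$ is analytic at the percolation threshold. Theorem~\ref{thm:smooth} does not decide this. It does show that, in the plane, the slope of $a$ has no jump there.

\section{Error Rate at Low Intensity}\label{sec:error}

When the points are sparse, most errors exchange the children of two parents. For two parents at separation $r$, the Bayes error of deciding between the two assignments is $\frac12\psi(r)$, where
\begin{equation}\label{eq:psi}
\psi(r)=\iint\min\{k(z_1)k(z_2),\,k(z_1-r)k(z_2+r)\}\dd z_1\dd z_2.
\end{equation}
Define
\begin{equation}
b=\frac12\int_{\R^d}\psi(r)\dd r,\qquad\beta=\left(\int_{\R^d}\sqrt{k(z)}\dd z\right)^2.
\end{equation}
Let $\psi_L$ and $b_L$ be defined like $\psi$ and $b$, with $k_L$ in place of $k$ and all integrals taken over $\T_L$.

\begin{theorem}[Minimum Error Rate]\label{thm:error}
Assume A1, A3, and $\beta<\infty$. For every $L$ and every $0<\lambda<1/\beta$,
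\begin{equation}\label{eq:error}
b_L\lambda-\beta^2\lambda^2\leq P_{\mathrm e}(\lambda,L)\leq b_L\lambda+\frac{\beta^2\lambda^2}{1-\beta\lambda},
\end{equation}
and $b_L\to b$ as $L\to\infty$. The upper bound is achieved by a maximum-likelihood bijection.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:error}.
\end{IEEEproof}

The lower bound applies to all estimators, and the upper bound uses a bijection. The expansion is therefore the same whether or not the estimator is required to be one-to-one.

\begin{corollary}[Gaussian Displacements]\label{cor:gauss}
Let $k$ be the $\mathcal N(0,\sigma^2\mathsf I)$ density. As $L\to\infty$, every limit point of $P_{\mathrm e}(\lambda,L)$ equals $b\lambda+O(\sigma^{2d}\lambda^2)$, where
\begin{equation}
b=\frac{\omega_d\,\Gamma\!\left(\frac{d+1}2\right)}{2\sqrt\pi}\,(2\sigma)^d.
\end{equation}
The remainder is bounded as in \eqref{eq:error} with $\beta=(8\pi\sigma^2)^{d/2}$.
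\end{corollary}
\begin{IEEEproof}
The two product densities in \eqref{eq:psi} are Gaussian, with means at distance $\sqrt2|r|$. Hence $\frac12\psi(r)=Q(|r|/(\sqrt2\sigma))$. For a standard normal $W$, it follows that $b=\omega_d(\sqrt2\sigma)^d\,\E[(W^+)^d]$, and $\E[(W^+)^d]=2^{d/2-1}\Gamma(\frac{d+1}2)/\sqrt\pi$. Finally, $\int\sqrt k=(8\pi\sigma^2)^{d/4}$.
\end{IEEEproof}

In the plane, for example, the leading term is $\pi\sigma^2\lambda$. This is the expected number of other parents within distance $\sigma$ of a given one.

\section{Conclusions}\label{sec:conclusions}

We have shown that the correspondence entropy rate governs the number of hypotheses needed for data association, at every intensity and for every displacement density with a finite second moment. Together with the expansion of the error rate, this answers Open Problem~1 of \cite{Woo} and the question on concentration and list size in its Open Problem~2(a). We have also obtained the dispersion, at every intensity for $d\leq2$ and at all but countably many intensities for $d\geq3$.

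Three points are not settled here. First, our argument does not exclude corners of $a$ when $d\geq3$. This affects only Theorem~\ref{thm:clt}. Second, \eqref{eq:second} is centered at $H_L(\lambda)$, and \eqref{eq:rate} allows us to replace this by $a(\lambda)V$ only when $d=1$. Third, we do not determine whether $a$ is analytic.

\appendices

\section{Proof of Theorem~\ref{thm:first} and Corollary~\ref{cor:area}}\label{app:first}

\subsection{Proof Outline}

The proof has five steps.

\subsubsection{The cost of one pair} We identify the increment of the information density with a posterior probability, and deduce that the entropy is convex in $\lambda$.

\subsubsection{Moments} We bound the moments of this increment uniformly in the volume. The bound compares the posterior with a fixed code for the rank of the true child.

\subsubsection{Splitting into cubes} A genie discloses every pair that is not contained in one of a family of small cubes. We show that the increments before and after the disclosure are close in mean square as soon as their means are close.

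\subsubsection{The price of the disclosure} We show that the disclosed information is of the order of the total surface of the cubes.

\subsubsection{Conclusion} We combine these estimates with the Poincar\'e inequality.

We use two standard facts \cite[Theorems 4.1 and 18.7]{LP}. Let $\Psi$ be a Poisson process with finite intensity measure $\lambda\nu$, and write $D_eF=F(\Psi+e)-F(\Psi)$ for the effect of adding a point $e$. The Mecke equation states that, for $f\geq0$,
\begin{equation}\label{eq:mecke}
\E\sum_{e\in\Psi}f(e,\Psi-e)=\lambda\int\E f(e,\Psi)\,\nu(\mathrm{d}e).
\end{equation}
The Poincar\'e inequality states that, for square-integrable $F$,
\begin{equation}\label{eq:poincare}
\Var(F)\leq\lambda\int\E[(D_eF)^2]\,\nu(\mathrm{d}e).
\end{equation}

Lemmas~\ref{lem:convex}--\ref{lem:compare} apply both to the torus model and to the cube model of side $L$. In them, $\imath$ and $H$ refer to the model at hand, $\nu$ is restricted to the points that this model keeps, and $m\leq V$ is the total mass of $\nu$. We assume $m>0$, since otherwise all quantities vanish. We abbreviate
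\begin{equation}
\langle f\rangle=\frac1V\int\E f(e,\Psi)\,\nu(\mathrm{d}e),
\end{equation}
so that $\langle1\rangle\leq1$.

\subsection{The Cost of One Pair}

Let a point $e$ produce the pair $(x,y)$, and let $\per(\Psi)$ denote the permanent in \eqref{eq:posterior}. By \eqref{eq:posterior} and \eqref{eq:density},
\begin{equation}\label{eq:cost}
D_e\imath=-\log\frac{\kappa(x,y)\per(\Psi)}{\per(\Psi+e)}.
\end{equation}
The fraction is the posterior probability that $x$ is matched to $y$ in the configuration $\Psi+e$. In particular, $D_e\imath\geq0$. Adding the points one at a time shows that $\imath\geq0$. Given $G$, the variable $e^{\imath}$ has mean at most $N!$. Hence $\Pr\{\imath>\log N!+t\}\leq e^{-t}$, and $\imath$ has finite moments of all orders.

For a parent $x\in X$, let $p_x$ be the posterior probability, given $G$, of its true child. By \eqref{eq:mecke} and \eqref{eq:cost}, for $f\geq0$,
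\begin{equation}\label{eq:palm}
\lambda V\,\langle f(D\imath)\rangle=\E\sum_{x\in X}f(-\log p_x).
\end{equation}

\begin{lemma}\label{lem:convex}
The function $H$ is continuously differentiable and convex, with $H(0)=0$. Moreover,
\begin{equation}\label{eq:derivative}
H'(\lambda)=V\langle D\imath\rangle,\qquad\Cov(\imath,N)=\lambda H'(\lambda).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Given $N=n$, the pairs are i.i.d.\ with density $\kappa/m$. Let $h_n=\E[\imath\mid N=n]$ and $\delta_n=h_{n+1}-h_n$. Then $0\leq h_n\leq\log n!$ and $H(\lambda)=\E[h_N]$, where $N$ is Poisson with mean $\lambda m$. Termwise differentiation gives $H'(\lambda)=m\E[\delta_N]$, which is continuous in $\lambda$ and equals $V\langle D\imath\rangle$. The identity $\E[Nh_N]=\lambda m\E[h_{N+1}]$ gives the covariance.

It remains to show that $\delta_n$ is nondecreasing. Take $n+2$ i.i.d.\ pairs $(x_i,y_i)$, and let $Y$ be the unordered set of their children. By \eqref{eq:cost},
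\begin{equation}
\delta_{n+1}=H(y_1\mid x_1,\ldots,x_{n+2},Y)\geq H(y_1\mid x_1,\ldots,x_{n+2},Y,y_{n+2})=\delta_n.
\end{equation}
The last step holds because the first $n+1$ pairs are independent of the last one. Since $N$ increases stochastically with $\lambda$, so does $\delta_N$, and $H'$ is nondecreasing.
\end{IEEEproof}

\subsection{Moments}

For each parent $x$, list the children in order of increasing distance from $x$, with ties broken by a fixed rule. In the torus model we use the torus distance. Let $\rho_x$ be the rank of the true child. We will encode rank $j$ with probability $1/(j(j+1))$, in the manner of universal codes for the integers \cite{Elias}.

Suppose that the point $(x,z)$ is added to $\Psi$. Its child is within distance $|z|$ of $x$, and the other children have intensity at most $\lambda$. Hence
\begin{equation}\label{eq:rank}
\E[\rho_x]\leq1+\lambda\omega_d|z|^d.
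\end{equation}

\begin{lemma}\label{lem:moments}
For $r\in\{1,2,3\}$, we have $\langle(D\imath)^r\rangle\leq C$.
\end{lemma}
\begin{IEEEproof}
Put $U_x=-\log(\rho_x(\rho_x+1)p_x)$. Averaging over the posterior of the child of $x$ gives
\begin{equation}
\E[e^{U_x}\mid G]\leq\sum_{j\geq1}\frac1{j(j+1)}=1.
\end{equation}
Thus $\Pr\{U_x>t\mid G\}\leq e^{-t}$ and $\E[(U_x^+)^r\mid G]\leq r!$. Also,
\begin{equation}
0\leq-\log p_x\leq U_x^++2\log(1+\rho_x).
\end{equation}
The function $u\mapsto\log^r(e^r+u)$ is concave on $[0,\infty)$. By \eqref{eq:palm}, \eqref{eq:mecke}, Jensen's inequality, and \eqref{eq:rank},
\begin{equation}
\langle(D\imath)^r\rangle\leq2^{r-1}\left(r!+2^r\,\E\log^r\bigl(e^r+1+\lambda\omega_d|Z|^d\bigr)\right).
\end{equation}
The right-hand side is finite by A2.
\end{IEEEproof}

\subsection{Splitting into Cubes}

Let $1\leq R\leq L$, and let $\cB$ be a grid of $n=\lfloor L/R\rfloor^d$ disjoint translates of $\Lambda_R$ inside $\Lambda_L$. Call a point $(x,z)$ \emph{inner} if $x$ and $x+z$, computed in $\R^d$, lie in the same cube of $\cB$. Call it \emph{outer} otherwise.

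The inner points of the different cubes form $n$ independent copies of the cube model of side $R$. They are independent of the outer points. Let $\imath^{\cB}$ be the sum of the information densities of these $n$ copies.

Let $O$ be the set of parent--child pairs produced by the outer points. Knowing $(G,O)$ is the same as knowing $O$ and the unlabeled parents and children of the inner points of each cube. Given $(G,O)$, the posterior of the remaining pairs is therefore the product of the $n$ cube posteriors. In particular,
\begin{equation}\label{eq:genie}
H(M\mid G,O)=nH^{\square}_R(\lambda).
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\Delta=D\imath-D\imath^{\cB}$ and
\begin{equation}\label{eq:gap}
g=\langle\Delta\rangle=\frac{H'(\lambda)-n\,(H^{\square}_R)'(\lambda)}{V}.
\end{equation}
Then $g\geq0$ and $\langle\Delta^2\rangle\leq C\sqrt g$.
\end{lemma}
\begin{IEEEproof}
The second equality in \eqref{eq:gap} follows from \eqref{eq:derivative}. Let $p'_x$ be the posterior probability of the true child of $x$ given $(G,O)$. It equals one if $x$ comes from an outer point. For a point $e\in\Psi$ with parent $x$, \eqref{eq:cost} shows that $\Delta$, evaluated at $(e,\Psi-e)$, equals $\log(p'_x/p_x)$.

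Averaging first over the child of $x$ given $(G,O)$, we obtain
\begin{equation}
\E\left[\frac{p_x}{p'_x}\,\Big|\,G,O\right]\leq\sum_{y\in Y}\Pr\{M(x)=y\mid G\}=1.
\end{equation}
By \eqref{eq:mecke}, this gives $\langle e^{-\Delta}\rangle\leq\langle1\rangle$. For all real $u$ we have $e^{-u}-1+u\geq\frac13\min\{u^2,|u|\}$. Therefore
\begin{equation}
\bigl\langle\min\{\Delta^2,|\Delta|\}\bigr\rangle\leq3\,\langle e^{-\Delta}-1+\Delta\rangle\leq3g,
\end{equation}
and in particular $g\geq0$.

We now split according to whether $|\Delta|\leq1$, and apply the Cauchy--Schwarz inequality on $\{|\Delta|>1\}$. This yields
\begin{equation}
\langle\Delta^2\rangle\leq3g+\sqrt{3g\,\langle|\Delta|^3\rangle}.
\end{equation}
Lemma~\ref{lem:moments}, applied to the large model and to the small cubes, shows that $g\leq C$ and $\langle|\Delta|^3\rangle\leq C$. The claim follows.
\end{IEEEproof}

\subsection{The Price of the Disclosure}

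\begin{lemma}\label{lem:surface}
In the torus model,
\begin{equation}\label{eq:surface}
0\leq H_L(\lambda)-nH^{\square}_R(\lambda)\leq C\bigl(nR^{d-1}+V-nR^d\bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:genie}, the difference in \eqref{eq:surface} is $I(M;O\mid G)$. It therefore lies between $0$ and $H(O\mid G)$.

Give each parent $x$ the label $0$ if it comes from an inner point, and the label $\rho_x$ otherwise. Together with $G$, the labels determine $O$. Let $\pi(x)$ be the probability that $(x,Z)$ is outer. Encode the label $0$ with probability $1-\pi(x)$ and the label $j\geq1$ with probability $\pi(x)/(j(j+1))$. Entropy is at most cross-entropy, so \eqref{eq:mecke} and \eqref{eq:rank} give
\begin{equation}\label{eq:code}
H(O\mid G)\leq\lambda\int_{\Lambda_L}\left(h_{\mathrm b}(\pi(x))+2\,\E\Bigl[\ind\{(x,Z)\text{ is outer}\}\log\bigl(2+\lambda\omega_d|Z|^d\bigr)\Bigr]\right)\mathrm{d}x,
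\end{equation}
where $h_{\mathrm b}$ is the binary entropy function.

Outside the cubes of $\cB$, the integrand is at most $C$. This part contributes $C(V-nR^d)$.

Now fix a cube of $\cB$. If $x$ is at distance $s$ from its boundary, then $\pi(x)\leq\E|Z|^2/s^2$. Since $h_{\mathrm b}(u)\leq Cu^{2/3}$, the integral of the first term over the cube is at most
\begin{equation}
CR^{d-1}\int_0^\infty\min\{1,s^{-4/3}\}\dd s\leq CR^{d-1}.
\end{equation}
For fixed $z$, the set of $x$ in the cube for which $(x,z)$ is outer has volume at most $d|z|R^{d-1}$. The integral of the second term is thus at most
\begin{equation}
2dR^{d-1}\,\E\bigl[|Z|\log(2+\lambda\omega_d|Z|^d)\bigr]\leq CR^{d-1}.
\end{equation}
Summing over the $n$ cubes proves \eqref{eq:surface}.
\end{IEEEproof}

\subsection{Conclusion}

\subsubsection{The rate} Divide \eqref{eq:surface} by $V$ and let $L\to\infty$ with $R$ fixed. All limit points of $H_L(\lambda)/V$ lie between $H^{\square}_R(\lambda)/R^d$ and $H^{\square}_R(\lambda)/R^d+C/R$. Since $R$ is arbitrary, the limit $a(\lambda)$ exists, and
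\begin{equation}\label{eq:cube}
0\leq a(\lambda)-\frac{H^{\square}_R(\lambda)}{R^d}\leq\frac CR.
\end{equation}
The choice $R=L$ in \eqref{eq:surface} and \eqref{eq:cube} gives \eqref{eq:rate}. Convexity of $a$ follows from Lemma~\ref{lem:convex}.

Translation is continuous in $L^1$, so the function $\psi$ in \eqref{eq:psi} tends to one as $r\to0$. For large $R$, the cube model therefore has, with positive probability, exactly two pairs and two assignments of positive likelihood. Hence $H^{\square}_R(\lambda)>0$, and $a(\lambda)>0$ by \eqref{eq:cube}.

\subsubsection{The variance} The upper bound in \eqref{eq:variance} follows from \eqref{eq:poincare} and Lemma~\ref{lem:moments}. For the lower bound, \eqref{eq:derivative} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:varlower}
\frac{\Var(\imath_L)}V\geq\frac{\Cov(\imath_L,N)^2}{V\Var(N)}=\lambda\left(\frac{H_L'(\lambda)}V\right)^2.
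\end{equation}
By convexity, $H_L'(\lambda)\geq H_L(\lambda)/\lambda$. This proves \eqref{eq:variance}.

\subsubsection{The list size} Write $H=H_L(\lambda)$. By the inequalities of Chebyshev and Markov, the event
\begin{equation}\label{eq:good}
\Pr\bigl\{|\imath_L-H|>t\sqrt V\bigm|G\bigr\}\leq\eta
\end{equation}
has probability at least $1-C/(\eta t^2)$. Suppose that it occurs.

The bijections with $q(\sigma\mid G)\geq e^{-H-t\sqrt V}$ have total posterior probability at least $1-\eta\geq1-\epsilon$. There are at most $e^{H+t\sqrt V}$ of them.

Conversely, consider a list of posterior probability at least $1-\epsilon$. By \eqref{eq:good}, its members with $q(\sigma\mid G)\leq e^{-H+t\sqrt V}$ have total probability at least $1-\epsilon-\eta\geq\eta$. The list thus has at least $\eta e^{H-t\sqrt V}$ members. This proves \eqref{eq:list}. The two convergences in probability follow from \eqref{eq:rate}--\eqref{eq:list}.

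\subsubsection{The area formula} By \eqref{eq:phi}, \eqref{eq:cost}, and \eqref{eq:derivative}, we have $\phi_R=(H^{\square}_R)'/R^d$. Apply Lemma~\ref{lem:compare} to the cube of side $2R$, split into $2^d$ cubes of side $R$. The inequality $g\geq0$ then reads $\phi_{2R}\geq\phi_R$. The limit $\phi$ is finite by Lemma~\ref{lem:moments}. Since $H^{\square}_R(\lambda)/R^d=\int_0^\lambda\phi_R(s)\dd s$, Corollary~\ref{cor:area} follows from \eqref{eq:cube} and monotone convergence.

\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

The convex functions $H_L/V$ and $H^{\square}_R/R^d$ converge pointwise to $a$. The derivative of a convex function lies between its left and right difference quotients. Since $a$ is differentiable at $\lambda$, it follows that
\begin{equation}\label{eq:slopes}
\lim_{L\to\infty}\frac{H_L'(\lambda)}V=\lim_{R\to\infty}\phi_R(\lambda)=a'(\lambda).
\end{equation}

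Fix $R$ and split the torus into cubes as in Appendix~\ref{app:first}. As $L\to\infty$, the quantity $g$ in \eqref{eq:gap} tends to
\begin{equation}
g_R=a'(\lambda)-\phi_R(\lambda).
\end{equation}
By \eqref{eq:slopes}, $g_R\to0$ as $R\to\infty$. The Poincar\'e inequality and Lemma~\ref{lem:compare} give
\begin{equation}\label{eq:approx}
\limsup_{L\to\infty}\frac{\Var(\imath_L-\imath^{\cB})}V\leq C\sqrt{g_R}.
\end{equation}

The variable $\imath^{\cB}$ is a sum of $n$ independent copies of $\imath^{\square}_R$, and $nR^d/V\to1$. Put $v_R=\Var(\imath^{\square}_R)/R^d$. Then $\Var(\imath^{\cB})/V\to v_R$, and by the classical central limit theorem,
\begin{equation}\label{eq:blockclt}
\frac{\imath^{\cB}-\E[\imath^{\cB}]}{\sqrt V}\ \Longrightarrow\ \mathcal N(0,v_R).
\end{equation}

By \eqref{eq:approx} and the triangle inequality in $L^2$, every limit point of $\sqrt{\Var(\imath_L)/V}$ is within $Cg_R^{1/4}$ of $\sqrt{v_R}$. Letting $R\to\infty$ shows that there is only one limit point $\sqrt{v(\lambda)}$, and that $v_R\to v(\lambda)$. By \eqref{eq:varlower} and \eqref{eq:slopes}, $v(\lambda)\geq\lambda a'(\lambda)^2$. This is positive because $a'(\lambda)\geq a(\lambda)/\lambda>0$.

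For real $\theta$, \eqref{eq:approx} and \eqref{eq:blockclt} yield
\begin{equation}
\limsup_{L\to\infty}\left|\E\,e^{\mathrm i\theta(\imath_L-H_L(\lambda))/\sqrt V}-e^{-\theta^2v_R/2}\right|\leq C|\theta|\,g_R^{1/4}.
\end{equation}
Letting $R\to\infty$ proves the central limit theorem.

The expansion \eqref{eq:second} now follows by the usual argument \cite{Strassen,KV}. For any $\tau$, the list of bijections with $q(\sigma\mid G)\geq e^{-\tau}$ has at most $e^\tau$ members. It misses $M$ with probability $\Pr\{\imath_L>\tau\}$. Conversely, a list of size at most $\ell$ contains $M$ with probability at most
\begin{equation}\label{eq:converse}
\Pr\{\imath_L\leq\tau\}+\ell e^{-\tau}.
\end{equation}
Fix $\gamma>0$. For achievability, take $\tau=H_L(\lambda)+\sqrt{v(\lambda)V}\,(Q^{-1}(\epsilon)+\gamma)$. The probability of missing $M$ then tends to a limit below $\epsilon$. For the converse, take $\tau=\log\ell+V^{1/4}$ in \eqref{eq:converse}. If $\log\ell\leq H_L(\lambda)+\sqrt{v(\lambda)V}\,(Q^{-1}(\epsilon)-\gamma)$, then \eqref{eq:converse} is below $1-\epsilon$ for large $L$. Since $\gamma$ is arbitrary, \eqref{eq:second} follows.

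\section{Proof of Theorem~\ref{thm:smooth}}\label{app:smooth}

Fix $\lambda>0$. Throughout this appendix, $R$ and $r$ are powers of two. In the cube model of side $R$, define
\begin{equation}
\Phi_R=\frac1{R^d}\int D_e\imath^{\square}_R\;\nu(\mathrm{d}e).
\end{equation}
This is a function of the configuration that does not involve the intensity. Its mean at intensity $\lambda'$ is $\phi_R(\lambda')$.

\subsection{Concentration of the Slope}

We first show that, at intensity $\lambda$,
\begin{equation}\label{eq:slopeconc}
\lim_{R\to\infty}\E\bigl[(\Phi_R-\phi(\lambda))^2\bigr]=0.
\end{equation}
Split $\Lambda_R$ into a family $\cB$ of $(R/r)^d$ cubes of side $r$. Let $\Phi^{\cB}$ be defined like $\Phi_R$, with $\imath^{\cB}$ in place of $\imath^{\square}_R$.

The variable $\Phi^{\cB}$ is the average of $(R/r)^d$ independent copies of $\Phi_r$. By Jensen's inequality and Lemma~\ref{lem:moments}, $\E[\Phi_r^2]\leq C$. Hence
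\begin{equation}
\E\bigl[(\Phi^{\cB}-\phi_r(\lambda))^2\bigr]\leq C(r/R)^d.
\end{equation}
By Jensen's inequality, Lemma~\ref{lem:compare}, and Corollary~\ref{cor:area},
\begin{equation}
\E\bigl[(\Phi_R-\Phi^{\cB})^2\bigr]\leq C\sqrt{\phi_R(\lambda)-\phi_r(\lambda)}\leq C\sqrt{\phi(\lambda)-\phi_r(\lambda)}.
\end{equation}
Letting first $R\to\infty$ and then $r\to\infty$ proves \eqref{eq:slopeconc}.

\subsection{Changing the Intensity}

Fix $t>0$ and put $s=tR^{-d/2}$, with $R$ so large that $s<\lambda$. For $\lambda'=\lambda\pm s$, the likelihood ratio of the cube model at intensity $\lambda'$ with respect to that at intensity $\lambda$ is
\begin{equation}
W=(\lambda'/\lambda)^Ne^{-(\lambda'-\lambda)m}.
\end{equation}
Since $m\leq R^d$, we have $\E[W^2]=e^{ms^2/\lambda}\leq e^{t^2/\lambda}$. By the Cauchy--Schwarz inequality and \eqref{eq:slopeconc},
\begin{equation}\label{eq:flat}
|\phi_R(\lambda\pm s)-\phi(\lambda)|=\bigl|\E[W(\Phi_R-\phi(\lambda))]\bigr|\longrightarrow0,\qquad R\to\infty.
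\end{equation}

\subsection{Comparison with the Boundary Term}

Let $J\geq0$ be the right derivative of $a$ at $\lambda$ minus its left derivative. Write $f_R=H^{\square}_R/R^d$. Then
\begin{IEEEeqnarray}{rCl}
sJ&\stackrel{(a)}{\leq}&a(\lambda+s)+a(\lambda-s)-2a(\lambda)\nonumber\\
&\stackrel{(b)}{\leq}&f_R(\lambda+s)+f_R(\lambda-s)-2f_R(\lambda)+\frac CR\nonumber\\
&\stackrel{(c)}{\leq}&s\bigl(\phi_R(\lambda+s)-\phi_R(\lambda-s)\bigr)+\frac CR,
\end{IEEEeqnarray}
where $(a)$ holds by the convexity of $a$, $(b)$ by \eqref{eq:cube}, and $(c)$ by the convexity of $f_R$. The constant does not depend on $t$, because all intensities involved are at most $2\lambda$.

Divide by $s$ and let $R\to\infty$. For $d\leq2$ we have $1/(Rs)=R^{d/2-1}/t\leq1/t$, so \eqref{eq:flat} gives $J\leq C/t$. Since $t$ is arbitrary, $J=0$. A differentiable convex function is continuously differentiable, which completes the proof.

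\section{Proof of Theorem~\ref{thm:error}}\label{app:error}

In this appendix, $\Pi$ is the Poisson process of parent--child pairs $e=(x,y)$ on $\T_L\times\T_L$. Its intensity is $\lambda\kappa(e)$. We use the multivariate form of \eqref{eq:mecke}; see \cite[Theorem 4.4]{LP}. Define
\begin{equation}
B_L(r)=\int_{\T_L}\sqrt{k_L(z)k_L(z+r)}\dd z.
\end{equation}
The Cauchy--Schwarz inequality and the subadditivity of the square root give
\begin{equation}\label{eq:bhatt}
B_L(r)\leq1,\qquad\int_{\T_L}B_L(r)\dd r=\left(\int_{\T_L}\sqrt{k_L}\right)^2\leq\beta.
\end{equation}

For two pairs $e=(x,y)$ and $e'=(x',y')$, let $\tilde e=(x,y')$ and $\tilde e'=(x',y)$ be the exchanged pairs. Put $f=\kappa(e)\kappa(e')$ and $\tilde f=\kappa(\tilde e)\kappa(\tilde e')$. The exchange $y\leftrightarrow y'$ preserves Lebesgue measure and interchanges $f$ and $\tilde f$. Moreover,
\begin{equation}\label{eq:bL}
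\frac12\iint\min\{f,\tilde f\}\dd e\dd e'=Vb_L.
\end{equation}

\subsection{Upper Bound}

We count augmenting cycles with a Bhattacharyya bound, as is customary for planted matchings \cite{DWXY,KNW}. Attach independent uniform scores to all possible parent--child pairs. Among the bijections of maximum likelihood, select the one with the largest total score.

A misassigned parent lies on a cycle of distinct true pairs $e_1,\ldots,e_j$, with $j\geq2$, along which the estimator assigns $y_{i+1}$ to $x_i$. Indices are taken modulo $j$, and $e_1$ is the pair of the given parent. By optimality, these assignments have at least the likelihood of the true ones. In case of equality, they have the larger score. The number of errors is at most the number of ordered tuples with this property.

For $j=2$, the expected number of such tuples is
\begin{equation}
\lambda^2\iint f\left(\ind\{\tilde f>f\}+\tfrac12\ind\{\tilde f=f\}\right)\mathrm{d}e\dd e'=\lambda^2Vb_L,
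\end{equation}
by the exchange symmetry and \eqref{eq:bL}. For $j\geq3$, it is at most
\begin{IEEEeqnarray}{rCl}
\lambda^j\int\prod_{i=1}^j\sqrt{\kappa(x_i,y_i)\kappa(x_i,y_{i+1})}\,\prod_{i=1}^j\mathrm{d}x_i\dd y_i&=&\lambda^j\int\prod_{i=1}^jB_L(x_i-x_{i-1})\prod_{i=1}^j\mathrm{d}x_i\nonumber\\
&\leq&\lambda^jV\beta^{j-1}.
\end{IEEEeqnarray}
In the last step we bounded one factor by one and integrated the others using \eqref{eq:bhatt}. Summing over $j$ and dividing by $\lambda V$ gives the upper bound in \eqref{eq:error}.

\subsection{Lower Bound}

An estimator cannot be right about $x$ both before and after an exchange, because the two configurations give the same observation. We turn this into a bound by weighting the exchanges so that no error is counted more than once. Conditioning on its randomness, we may assume that the estimator is deterministic.

For pairs with $\kappa(e)\kappa(e')>0$ and a configuration $\xi$, define
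\begin{equation}
u(e,e')=\min\{1,\tilde f/f\},\qquad T(e,\xi)=\sum_{e''\in\xi}u(e,e'').
\end{equation}
When $u(e,e')>0$, define also
\begin{equation}
\theta(e,e',\xi)=\frac1{1+\max\{T(e,\xi),T(\tilde e,\xi)\}},
\end{equation}
and put $\theta=0$ otherwise. For distinct $e,e'\in\Pi$ we have $1+T(e,\Pi-e-e')\geq T(e,\Pi-e)$, because $u\leq1$. Consequently,
\begin{equation}
\sum_{e'\in\Pi-e}u(e,e')\,\theta(e,e',\Pi-e-e')\leq1,\qquad e\in\Pi.
\end{equation}
Multiply this by the indicator that the parent of $e$ is misassigned, and sum over $e\in\Pi$. By the Mecke equation, the expected number of errors is at least
\begin{equation}\label{eq:lower1}
\lambda^2\iint\min\{f,\tilde f\}\,\E\bigl[\theta(e,e',\Pi)\,\ind\{\hat y(x)\neq y\}\bigr]\dd e\dd e',
\end{equation}
where $\hat y(x)$ is the child assigned to $x$ when the configuration is $\Pi+e+e'$.

The exchange $y\leftrightarrow y'$ leaves $\min\{f,\tilde f\}$, $\theta$, and $\hat y(x)$ unchanged. Also, $\hat y(x)$ differs from at least one of $y$ and $y'$. Hence \eqref{eq:lower1} is at least
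\begin{equation}\label{eq:lower2}
\frac{\lambda^2}2\iint\min\{f,\tilde f\}\,\E[\theta(e,e',\Pi)]\dd e\dd e'.
\end{equation}

Let $\chi(e)=\int u(e,e')\kappa(e')\dd e'$. Then $\E[T(e,\Pi)]=\lambda\chi(e)$ and $\int\min\{f,\tilde f\}\dd e'=\kappa(e)\chi(e)$. Where $\min\{f,\tilde f\}>0$, we have $\theta\geq1-T(e,\Pi)-T(\tilde e,\Pi)$. By the exchange symmetry, the two subtracted terms contribute equally. Using \eqref{eq:bL}, we find that \eqref{eq:lower2} is at least
\begin{equation}\label{eq:lower3}
\lambda^2Vb_L-\lambda^3\int\kappa(e)\chi(e)^2\dd e.
\end{equation}

For $e=(x,x+z)$, the inequality $\min\{f,\tilde f\}\leq(f\tilde f)^{1/2}$ gives
\begin{equation}
\kappa(e)\chi(e)\leq\sqrt{k_L(z)}\,\bigl(B_L*\sqrt{k_L}\bigr)(z).
\end{equation}
By Young's inequality and \eqref{eq:bhatt},
\begin{equation}
\int\kappa(e)\chi(e)^2\dd e\leq V\bigl\|B_L*\sqrt{k_L}\bigr\|_2^2\leq V\beta^2.
\end{equation}
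Inserting this in \eqref{eq:lower3} and dividing by $\lambda V$ gives the lower bound in \eqref{eq:error}.

\subsection{The Limit of $b_L$}

Represent $\T_L$ by the centered cube $[-L/2,L/2)^d$. For fixed $r$, the function $k_L(\cdot+r)$, restricted to this cube, converges to $k(\cdot+r)$ in $L^1(\R^d)$. Hence $\psi_L(r)\to\psi(r)$. Since $\psi_L\leq1$, the integrals over any fixed ball converge.

It remains to control the tails. Let $B(r)=\int_{\R^d}\sqrt{k(z)k(z+r)}\dd z$, which has integral $\beta$. By the subadditivity of the square root,
\begin{equation}
\psi_L(r)\leq B_L(r)B_L(-r)\leq B_L(r)\leq\sum_{j\in\mathbb{Z}^d}B(r+Lj).
\end{equation}
For $r$ in the centered cube, $|r+Lj|\geq|r|$. The integral of $\psi_L$ over $\{|r|>K\}$ is therefore at most $\int_{|r|>K}B(r)\dd r$. This tends to zero as $K\to\infty$, uniformly in $L$. Hence $b_L\to b$.

\end{document}
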